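# Conjugate Inference for Underdispersed Counts with Latent Exposures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian models for counts owe much of their tractability to gamma-Poisson conjugacy. The standard underdispersed alternatives, the Conway-Maxwell-Poisson and the double Poisson, have normalizing constants with no closed form and have been thought to forfeit this convenience. We show that they are conditionally conjugate. For a large class of weighted Poisson families, the likelihood is an exact mixture of Poisson likelihoods over a single latent exposure. For the two named families, a gamma-conjugate augmentation exists if and only if they are not overdispersed. The representation comes from a data-generating mechanism: one rule, which does not know the rate, stops a Poisson process so that the count has the prescribed law and is independent of the stopping time. Our augmentation has the least missing information among all gamma-conjugate ones. For both named families the exposure can be simulated exactly, at an expected cost bounded uniformly in the rate. The resulting block updates have a spectral gap at least the smallest dispersion index of the family, in any dimension and for any data, and this constant is sharp.

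## 1 Introduction

Greenwood and Yule (1920) explained excess variability in accident counts by letting the Poisson rate, or equivalently the exposure, be random. The same idea now makes overdispersed models easy to fit. Given the exposure $\omega$, the likelihood of a rate $\lambda$ is proportional to $\lambda^ye^{-\lambda\omega}$, and every tool built for the Poisson applies.

Underdispersion has lacked such a device, since mixing a Poisson distribution can only raise its index of dispersion. The best-known underdispersed families are the Conway-Maxwell-Poisson (CMP; Shmueli et al., 2005) and the double Poisson (Efron, 1986). The CMP has become a benchmark for "doubly intractable" inference, addressed by exchange algorithms (Chanialidis et al., 2018; Benson and Friel, 2021) or by replacing the likelihood with another loss (Laplante et al., 2025). Lederman and Schein (2025) identify the lack of conjugacy in these families as a main obstacle to modeling latent underdispersion. They respond by building new likelihoods from order statistics of several latent counts.

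This paper removes the obstacle for the classical families themselves. Writing $Z(\lambda)$ for the normalizing constant, we prove that
$$
\frac{\lambda^y}{Z(\lambda)}=\int_0^\infty \lambda^y e^{-\lambda\omega}\,G(d\omega)\qquad\text{for all }\lambda>0, \tag{1}
$$
where $G$ is a probability distribution free of $\lambda$ and $y$. Thus the *likelihood* is a Poisson mixture even though the *distribution* is not. The identity does for underdispersed counts what the Pólya-gamma identity (Polson et al., 2013) does for logistic models. It holds for every real level of underdispersion in both families, and throughout an infinite-dimensional class of weighted Poisson distributions.

Our main technical contribution is to derive (1), and a stronger statement, from one factorization of the weight function. The stronger statement is that each of these families is an *optionally stopped Poisson process*, with $\omega$ the time at which observation ends. This gives a common mechanism for them, a subject of continuing interest (Puig et al., 2024). For the CMP alone, (1) can also be assembled from results of Patie (2009) and Kabluchko and Marynych (2026), as we explain in Section 7. We use neither, and to our knowledge the consequence for inference has not been drawn before.

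We then show that the augmentation is optimal, can be simulated exactly, and has a cost in mixing governed by the dispersion index alone. Three case studies derive the resulting updates for common model structures. Proofs are in the appendices.

## 2 Preliminaries

A *weighted Poisson family* with positive weight $w$, $w(0)=1$, has probability mass function
$$
P_\lambda(y)=\frac{a_y\lambda^y}{Z(\lambda)},\qquad a_y=\frac{w(y)}{y!},\qquad Z(\lambda)=\sum_{n\ge0}a_n\lambda^n .
$$
We write $M(\lambda)$ and $V(\lambda)$ for its mean and variance, and $\mathbb D(\lambda)=V(\lambda)/M(\lambda)$ for its *index of dispersion*. With dispersion parameter $\nu>0$, the CMP has $w(s)=\Gamma(1+s)^{1-\nu}$. The exactly normalized double Poisson has $w(s)=(e/s)^{(\nu-1)s}$, where $\lambda=\mu^\nu$ in terms of Efron's parameter $\mu$. Both reduce to the Poisson at $\nu=1$.

A function on $(0,\infty)$ is *completely monotone* (CM) if it is the Laplace transform of a positive measure on $[0,\infty)$. A *Bernstein function* is a nonnegative function with CM derivative, or equivalently one of the form
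$$
b(s)=b(0)+d\,s+\int_{(0,\infty)}(1-e^{-sv})\,\Pi(dv),\qquad d\ge0,\ \Pi\ge0. \tag{2}
$$
We use four standard facts. The first three are in Schilling et al. (2012, Chapters 1, 3, 5 and Theorem 6.10). The fourth is Laguerre's theorem (see Pólya and Schur, 1914).

**Fact 2.1.** Both classes are closed under sums, positive mixtures and pointwise limits. CM functions are also closed under products.

**Fact 2.2.** If $b$ is Bernstein with $b(0)=1$, then $\log b$ is Bernstein and $1/b$ is CM. If $\psi$ is Bernstein with $\psi(0)=0$, then $e^{-\psi}$ is the Laplace transform of an infinitely divisible probability distribution.

**Fact 2.3.** For measurable $\xi:(0,\infty)\to[0,1]$, the function $s\mapsto\exp\int_0^\infty\big(\frac{t}{1+t^2}-\frac1{s+t}\big)\xi(t)\,dt$ is Bernstein.

**Fact 2.4.** Call $p$ a *Laguerre weight* if $p(s)=e^{cs}\prod_j(1+s/t_j)e^{-s/t_j}$ with $c\in\mathbb R$, $t_j>0$ and $\sum_j t_j^{-2}<\infty$. Then
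$$
F(\lambda):=\sum_{n\ge0}\frac{p(n)\lambda^n}{n!}=e^{\kappa\lambda}\prod_k\Big(1+\frac{\lambda}{x_k}\Big) \tag{3}
$$
for some $\kappa\ge0$ and $0<x_1\le x_2\le\cdots$ with $\sum_k 1/x_k<\infty$. Either product may be finite or empty.

## 3 Latent Exposures for Underdispersed Counts

Call a weight *admissible* if $w=p\,b$, where $p$ is a Laguerre weight and $b$ is a Bernstein function with $b(0)=1$. Such weights grow at most exponentially, so $Z$ is entire. The following lemma makes the condition easy to check.

**Lemma 3.1. (Curvature criterion)** *Let $w$ be positive and continuous on $[0,\infty)$ with $w(0)=1$. Suppose that, for some positive measure $\sigma$ on $(0,\infty)$,*
$$
-(\log w)''(s)=\int\frac{\sigma(dt)}{(s+t)^2}<\infty\qquad\text{for all } s>0 .
$$
*Then $w$ is admissible.*

The proof rounds down the distribution function of $\sigma$. The integer part gives $p$ and the fractional part gives $b$. The criterion is preserved by products and by positive real powers, and it covers the following families.

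| Family | $w(s)$ | $\sigma$ |
|---|---|---|
| CMP, $\nu\ge1$ | $\Gamma(1+s)^{1-\nu}$ | mass $\nu-1$ at each of $1,2,\dots$ |
| Double Poisson, $\nu\ge1$ | $(e/s)^{(\nu-1)s}$ | $(\nu-1)\,dt$ |
| del Castillo and Pérez-Casany (1998), $r\ge0$ | $(1+s/a)^r$ | mass $r$ at $a>0$ |

**Theorem 3.2. (Latent exposure identity)** *If $w$ is admissible, then $\log Z$ is a Bernstein function. Hence (1) holds for a unique probability distribution $G$ on $(0,\infty)$, and $G$ is infinitely divisible.*

The conditional distribution of the exposure is the exponential tilt
$$
G_\lambda(d\omega)=Z(\lambda)\,e^{-\lambda\omega}\,G(d\omega),
$$
which does not depend on $y$. Differentiating $\log Z$ gives, for $\omega\sim G_\lambda$,
$$
M(\lambda)=\lambda\,\mathbb E[\omega],\qquad V(\lambda)=M(\lambda)-\lambda^2\,\mathrm{Var}(\omega). \tag{4}
$$

**Remark 3.3. (Underdispersion as variability of the exposure)** An ordinary Poisson mixture satisfies (4) with a plus sign. In both cases the variance of the exposure measures the departure from equidispersion. Underdispersion alone does not imply (1), however. The Poisson truncated to $\{0,1,2\}$ is underdispersed, yet $1/(1+\lambda+\lambda^2/2)$ is the Laplace transform of the signed function $2e^{-\omega}\sin\omega$.

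To compare (1) with its competitors, call any representation
$$
P_\lambda(y)=\int\lambda^m e^{-\lambda t}\,H(dm,dt)\qquad\text{for all }\lambda>0,
$$
with $H$ a positive measure on $\mathbb R^2$, a *gamma augmentation* at $y$. Given $(m,t)$, the complete-data information about $\lambda$ is $m/\lambda^2$. Smaller $m$ therefore means less missing information.

**Proposition 3.4. (Optimality and a sharp threshold)** *(a) For admissible $w$, every gamma augmentation at $y$ has $m\ge y$ almost everywhere, and (1) is the only one with $m=y$ almost everywhere. (b) For the CMP and the double Poisson, a gamma augmentation exists at every $y$ if $\nu\ge1$, and at no $y$ if $0<\nu<1$.*

## 4 Stopped Poisson Processes for Underdispersed Counts

Let $N$ be a Poisson process of rate $\lambda$. A *rule* is a stopping time $\tau$ defined from the path of $N$ and an independent uniform variable, without reference to $\lambda$, and almost surely finite for every $\lambda>0$. We first determine which families of count distributions a rule can produce.

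**Proposition 4.1. (Families generated by stopping)** *Let $(Q_\lambda)_{\lambda>0}$ be probability distributions on $\mathbb N_0$. There is a rule with $N(\tau)\sim Q_\lambda$ for all $\lambda$ if and only if, for every $n\ge0$, both*
$$
\lambda^{-n}\,Q_\lambda(Y=n)\qquad\text{and}\qquad\lambda^{-n-1}\,Q_\lambda(Y>n)
$$
*are CM. In that case the rule can be chosen so that $\Pr(N(\tau)=n,\ \tau\in dt)=\lambda^ne^{-\lambda t}G_n(dt)$, where $G_n$ has Laplace transform $\lambda^{-n}Q_\lambda(Y=n)$.*

Theorem 3.2 supplies the first condition. The second is an infinite family of further constraints, and admissible weights satisfy all of them.

**Theorem 4.2. (A mechanism for underdispersion)** *For every admissible weight there is a single rule $\tau$ such that, for all $\lambda>0$,*
$$
N(\tau)\sim P_\lambda,\qquad \tau\sim G_\lambda,\qquad N(\tau)\ \text{and}\ \tau\ \text{are independent}.
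$$
*In particular, the CMP and the double Poisson are stopped Poisson processes if and only if $\nu\ge1$.*

The rule works by deadlines. The observer draws an initial deadline from $G$. Whenever an event arrives in time, the deadline is reset to a deterministic function of the current time and count. Observation ends when a deadline passes. Every event is counted and the events themselves are purely Poisson, so the regularity of the count comes entirely from the decision to stop. Conjugacy is then an instance of the likelihood principle.

## 5 Data Augmentation for Latent Exposures

Consider a model $Y_i\sim P^{(i)}_{\lambda_i}$, independently over $i$, where each observation may have its own admissible weight and the rates depend on shared parameters. Given exposures $\omega_i\sim G^{(i)}_{\lambda_i}$, the likelihood is proportional to $\prod_i\lambda_i^{Y_i}e^{-\omega_i\lambda_i}$. Inference can therefore alternate between drawing the exposures and running any existing update for a Poisson model with known exposures. For EM, (4) gives the E-step $\mathbb E[\omega_i]=M_i(\lambda_i)/\lambda_i$. For MCMC we need exact draws.

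**Theorem 5.1. (Exact simulation of $\omega\sim G_\lambda$)** *Let $w$ be admissible with $w(n)^{1/n}\to0$, as holds for the CMP and the double Poisson with $\nu>1$. Then Algorithm B.1 returns an exact draw from $G_\lambda$. Its expected number of operations is bounded by a constant that depends on $w$ but not on $\lambda$. Here an evaluation of $Z$, $Z'$ or $Z''$ at a complex point counts as one operation.*

We next ask how much the augmentation slows mixing. Suppose that a block of parameters $u\in\mathbb R^d$ has conditional posterior density
$$
\pi(u)\ \propto\ e^{-W(u)}\prod_{i=1}^n\frac{1}{Z_i(\lambda_i(u))}, \tag{5}
$$
where $W$ collects the prior and the powers of the rates. The *exposure update* draws $\omega_i\sim G^{(i)}_{\lambda_i(u)}$ independently and then draws a new $u$ from the density proportional to $\exp\{-W(u)-\sum_i\omega_i\lambda_i(u)\}$.

**Theorem 5.2. (Dimension-free spectral gap)** *Suppose that $W$ and each $\log\lambda_i$ are convex and $C^2$, and that $-\log\pi$ has a positive definite Hessian everywhere. Then the exposure update has spectral gap at least*
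$$
\delta=\min_i\ \inf_{\lambda>0}\ \mathbb D_i(\lambda).
$$
*For every admissible weight, this constant cannot be increased.*

The bound does not involve the dimension, the design, the sample size or the counts. The Dirichlet form of a random-scan Gibbs sampler is an average over its blocks. So replacing exact draws from blocks of the form (5) by exposure updates multiplies its relaxation time by at most $1/\delta$.

**Proposition 5.3. (Dispersion is bounded below)** *For $\nu\ge1$, we have $\inf_\lambda\mathbb D(\lambda)\ge2^{1-\nu}/\nu$ for the CMP and $\inf_\lambda\mathbb D(\lambda)\ge(2e)^{1-\nu}/(4\nu)$ for the double Poisson.*

## 6 Case Studies

We derive the updates for three model structures. No data are analyzed here. In each case, $\nu$ can be updated by a one-dimensional step with the exposures integrated out, after which they are redrawn.

### 6.1 Case Study I: Additive Regression and Matrix Factorization

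Let $Y_{ij}\sim P_{\lambda_{ij}}$ with $\lambda_{ij}=\sum_k\theta_{ik}\phi_{kj}$ and independent $\Gamma(\alpha,\beta)$ priors. Combining (1) with Poisson thinning (Cemgil, 2009) gives the complete conditionals
$$
\omega_{ij}\sim G_{\lambda_{ij}},\qquad (Y_{ijk})_k\sim\mathrm{Mult}\Big(Y_{ij},\ \big(\theta_{ik}\phi_{kj}/\lambda_{ij}\big)_k\Big),
$$
$$
\theta_{ik}\sim\Gamma\Big(\alpha+\sum_jY_{ijk},\ \ \beta+\sum_j\omega_{ij}\phi_{kj}\Big),
$$
and symmetrically for $\phi_{kj}$. Holding $\phi$ fixed gives additive regression. These are the Poisson updates with one extra weight per cell, and only the observed counts are thinned.

Given $\phi$ and the subcounts, put $u_k=\log\theta_{ik}$. Then $W(u)=\sum_k\{\beta e^{u_k}-(\alpha+\sum_jY_{ijk})u_k\}$ is strictly convex and $\log\lambda_{ij}$ is a convex log-sum-exp. Theorem 5.2 thus applies for all $\alpha,\beta>0$.

### 6.2 Case Study II: Parts That Add on the Mean Scale

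The mean of either named family grows like $\lambda^{1/\nu}$, so the parts above add on the rate scale. To make their means add, let $Y_{ij}=\sum_kY_{ijk}$ with independent $Y_{ijk}\sim P_{\theta_{ik}\phi_{kj}}$. The subcounts can be drawn exactly given their sum by forward convolution and backward sampling. Each receives its own exposure $\omega_{ijk}$, which replaces $\omega_{ij}$ in the gamma update.

### 6.3 Case Study III: Log-Linear Regression

Let $\log\lambda_i=\nu\,x_i^\top u$, which is the usual log link for $\mu_i=\lambda_i^{1/\nu}$. Given the exposures, this is a Poisson regression with offsets $\log\omega_i$. Theorem 5.2 applies under any nondegenerate Gaussian prior.

## 7 Discussion

The classical underdispersed families are Poisson processes observed for a random time. Restoring that time as a latent variable restores conjugacy, with a continuous dispersion parameter and one latent number per observation.

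The closest results concern the CMP normalizing constant. Patie (2009) shows that the reciprocal of $\sum_n\lambda^n/(\psi(1)\cdots\psi(n))$ is the Laplace transform of a first passage time when $\psi$ is a suitable Laplace exponent of a spectrally negative Lévy process. Taking $\psi(s)=s^\nu$ covers $1\le\nu\le2$. Kabluchko and Marynych (2026) prove that the constant has only real zeros when $\nu\ge2$, which makes its reciprocal the transform of a sum of exponentials. Together these imply the CMP case of Theorem 3.2. They do not cover the double Poisson, general admissible weights, or the results of Sections 4 and 5. Conjugacy can also be obtained by instantiating the rejected proposals of a Poisson rejection sampler, following Rao et al. (2016), but this takes $e^\lambda/Z(\lambda)$ proposals on average, which is exponential in $\lambda$.

Several of our tools have precedents. Splitting an exponent into integer and fractional parts is a device from the theory of bell-shaped functions (Simon, 2015; Kwaśnicki, 2020). Lemma A.1 below is close to results of Zhang (2018). Proposition 4.1 is in the spirit of Rost's (1971) embedding criterion. Algorithm B.1 follows Devroye's (1981) approach to sampling from a characteristic function. Theorem 5.2 uses the maximal-correlation view of data augmentation due to Liu et al. (1994).

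The results have limits. Conjugacy holds in $\lambda$, not in $\nu$ or in the exact mean parametrization of Huang (2017). The sampler evaluates the series $Z$, and we have neither optimized its constants nor benchmarked it. Finally, Theorem 5.2 bounds the cost of the augmentation but does not remove the multimodality that factorization models already have under a Poisson likelihood.

## A Proofs for Sections 3 and 4

*Proof of Lemma 3.1.* Let $S(t)=\sigma((0,t])$. This function is finite, nondecreasing and right-continuous, with $S(0+)=0$. For each integer $j\ge1$ that $S$ reaches or exceeds, let $t_j=\inf\{t:S(t)\ge j\}>0$. Then $\lfloor S(t)\rfloor=\#\{j:t_j\le t\}$. Put $\xi=S-\lfloor S\rfloor\in[0,1)$. By Tonelli's theorem,
$$
-(\log w)''(s)=2\int_0^\infty\frac{S(t)\,dt}{(s+t)^3}=\sum_j\frac1{(s+t_j)^2}+2\int_0^\infty\frac{\xi(t)\,dt}{(s+t)^3}.
$$
In particular $\sum_jt_j^{-2}<\infty$. The sum equals $-(\log p_0)''$ for $p_0(s)=\prod_j(1+s/t_j)e^{-s/t_j}$. The last term equals $-(\log b_0)''$ for the Bernstein function $b_0$ of Fact 2.3. Hence $w(s)=e^{c_0+cs}p_0(s)b_0(s)$ for some constants $c_0,c$. Take $p(s)=e^{cs}p_0(s)$ and $b=e^{c_0}b_0$. Letting $s\downarrow0$ gives $b(0)=1$. ∎

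From now on, $w=pb$ is admissible, $F$ is given by (3), and $d,\Pi$ are given by (2).

**Lemma A.1.** *For every integer $m\ge0$ and every $q\in[0,1]$, the function $F^{(m)}(q\lambda)/F(\lambda)$ is CM in $\lambda$.*

*Proof.* Suppose first that the product in (3) is finite. By Leibniz's rule, the ratio is a nonnegative combination of terms
$$
e^{-\kappa(1-q)\lambda}\ \prod_{k\in I}\frac1{x_k+\lambda}\ \prod_{k\notin I}\Big(q+\frac{(1-q)x_k}{x_k+\lambda}\Big),
$$
where $I$ is the set of factors that were differentiated. Every factor is CM. In general, the partial products in (3) converge locally uniformly with all their derivatives, and Fact 2.1 applies. ∎

*Proof of Theorem 3.2.* Insert (2) into $Z(\lambda)=\sum_nb(n)p(n)\lambda^n/n!$. Tonelli's theorem gives
$$
Z(\lambda)=F(\lambda)+d\,\lambda F'(\lambda)+\int\big(F(\lambda)-F(e^{-v}\lambda)\big)\,\Pi(dv). \tag{6}
$$
Therefore
$$
B(\lambda):=\frac{Z(\lambda)}{F(\lambda)}=1+d\Big(\kappa\lambda+\sum_k\frac{\lambda}{x_k+\lambda}\Big)+\int\Big(1-\frac{F(e^{-v}\lambda)}{F(\lambda)}\Big)\,\Pi(dv).
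$$
By Lemma A.1, $F(e^{-v}\lambda)/F(\lambda)$ is CM and equals $1$ at $\lambda=0$, so the integrand is Bernstein. The middle term is Bernstein as well. Thus $B$ is Bernstein with $B(0)=1$, and by Facts 2.1 and 2.2 so is
$$
\log Z(\lambda)=\kappa\lambda+\sum_k\log(1+\lambda/x_k)+\log B(\lambda). \tag{7}
$$
Fact 2.2 now gives an infinitely divisible $G$ with Laplace transform $1/Z$, which determines it uniquely. It has no atom at $0$ because $Z(\lambda)\to\infty$. ∎

*Proof of Proposition 3.4.* (a) As $\lambda\downarrow0$, we have $\int\lambda^{m-y}e^{-\lambda t}\,dH=a_y/Z(\lambda)\to a_y$. The integrand tends to infinity on $\{m<y\}$, so this set is null by Fatou's lemma. If $m=y$ almost everywhere, uniqueness of Laplace transforms shows that the $t$-marginal of $H$ is $a_yG$.

(b) For $\nu\ge1$, apply Lemma 3.1 and Theorem 3.2. For $\nu<1$, both weights satisfy $w(n)^{1/n}\to\infty$. So for every $R$ there is $c_R>0$ with $Z(\lambda)\ge c_Re^{R\lambda}$, and $P_\lambda(y)$ decays faster than any exponential in $\lambda$. But a nonzero $H$ charges some square $[-A,A]^2$, which forces $P_\lambda(y)\ge c\,\lambda^{-A}e^{-A\lambda}$ for $\lambda\ge1$ and some $c>0$. This is a contradiction. ∎

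*Proof of Proposition 4.1.* Let $T_n$ be the $n$th arrival time, with $T_0=0$.

*Necessity.* At an almost surely finite stopping time $T$, the likelihood ratio of rate $\lambda$ to rate $1$ is $\lambda^{N(T)}e^{-(\lambda-1)T}$. Taking $T=\tau$ and $T=T_{n+1}$ gives
$$
\frac{Q_\lambda(Y=n)}{\lambda^{n}}=\mathbb E_1\big[e^{(1-\lambda)\tau};\,N(\tau)=n\big],\qquad
\frac{Q_\lambda(Y>n)}{\lambda^{n+1}}=\mathbb E_1\big[e^{(1-\lambda)T_{n+1}};\,T_{n+1}\le\tau\big].
$$
Both are CM.

*Sufficiency.* Let $G_n$ and $U_n$ be the measures whose Laplace transforms $\hat G_n$ and $\hat U_n$ are the two CM functions. Let $U_{-1}$ be the unit mass at $0$, and write $A_n(t)=U_{n-1}[0,t]$. Since $\lambda\hat U_n=\hat U_{n-1}-\hat G_n$, the measure $U_n$ has density
$$
u_n(t)=A_n(t)-G_n[0,t].
$$
This density is nonnegative almost everywhere, hence everywhere by right-continuity. In particular $G_0$ has mass at most one, and $A_n$ is continuous for $n\ge1$.

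Draw the deadline $D_0$ from $G_0$, with any remaining mass at $\infty$. For $n\ge1$, set $D_n=d_n(T_n)$, where
$$
d_n(s)=\inf\{t\ge0:\ G_n[0,t]>A_n(s)\},\qquad\inf\emptyset=\infty .
$$
Because $u_n(s)\ge0$, we have $d_n(s)\ge s$. Stop at $\tau=D_n$ for the first $n$ such that $T_{n+1}>D_n$. This is a stopping time that does not involve $\lambda$.

For $n\ge1$, the set $\{s:d_n(s)\le t\}$ lies between $\{A_n<G_n[0,t]\}$ and $\{A_n\le G_n[0,t]\}$. Both of these have $U_{n-1}$-measure $G_n[0,t]$, since $A_n$ is continuous and $G_n[0,t]\le A_n(t)$. Using $d_n(s)\ge s$, we obtain
$$
U_{n-1}\{s:d_n(s)\le t\}=G_n[0,t],\qquad U_{n-1}\{s:s\le t<d_n(s)\}=u_n(t). \tag{8}
$$

We claim that, for $n\ge1$,
$$
\Pr(T_n\in ds,\ T_n\le\tau)=\lambda^ne^{-\lambda s}\,U_{n-1}(ds). \tag{9}
$$
For $n=1$ the left side is $\lambda e^{-\lambda s}\Pr(D_0\ge s)\,ds=\lambda e^{-\lambda s}u_0(s)\,ds$, as required. If (9) holds for $n$, then the second identity in (8) gives
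$$
\Pr(T_{n+1}\in dt,\ T_{n+1}\le\tau)=\int_{s\le t<d_n(s)}\lambda^ne^{-\lambda s}\,\lambda e^{-\lambda(t-s)}\,U_{n-1}(ds)\,dt=\lambda^{n+1}e^{-\lambda t}u_n(t)\,dt,
$$
which completes the induction.

After an $n$th arrival at time $s$, the rule stops at $d_n(s)$ with probability $e^{-\lambda(d_n(s)-s)}$. So (9) and the first identity in (8) give
$$
\Pr(N(\tau)=n,\ \tau\in dt)=\lambda^ne^{-\lambda t}G_n(dt).
$$
The same formula is immediate for $n=0$. Integrating over $t$ gives $Q_\lambda(Y=n)$. These probabilities sum to one, so $\tau$ is almost surely finite. ∎

*Proof of Theorem 4.2.* By Theorem 3.2, $\lambda^{-n}P_\lambda(n)=a_n/Z(\lambda)$ is CM, with $G_n=a_nG$. It remains to check the tails.

Since $F(\lambda)-F(q\lambda)=\lambda\int_q^1F'(r\lambda)\,dr$, equation (6) can be written as
$$
Z(\lambda)=F(\lambda)+\lambda K(\lambda),\qquad K(\lambda)=\int_{(0,1]}F'(r\lambda)\,\rho(dr),
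$$
for a positive measure $\rho$ of total mass $b(1)-1$. For an entire function $h=\sum_kh_k\lambda^k$, put $h^{[n]}(\lambda)=\sum_{k\ge n}h_k\lambda^{k-n}$. Then $h^{[0]}=h$, and Taylor's formula gives
$$
h^{[n]}(\lambda)=\frac1{(n-1)!}\int_0^1(1-v)^{n-1}h^{(n)}(v\lambda)\,dv\qquad(n\ge1).
$$
Hence $Z^{[n+1]}=F^{[n+1]}+K^{[n]}$ is a positive mixture of the functions $F^{(n+1)}(q\lambda)$ with $q\in[0,1]$. By Lemma A.1 and Fact 2.2,
$$
\lambda^{-n-1}P_\lambda(Y>n)=\frac{Z^{[n+1]}(\lambda)}{F(\lambda)}\cdot\frac1{B(\lambda)}
$$
is a product of two CM functions. Proposition 4.1 now gives a rule with
$$
\Pr(N(\tau)=n,\ \tau\in dt)=a_n\lambda^ne^{-\lambda t}G(dt)=P_\lambda(n)\,G_\lambda(dt).
$$
Finally, by Proposition 4.1 any rule yields a gamma augmentation. For $\nu<1$ this is excluded by Proposition 3.4(b). ∎

## B Full Sampling Algorithm

For $\omega\sim G_\lambda$, (4) gives the mean $m=M(\lambda)/\lambda$ and the variance $s^2=(M(\lambda)-V(\lambda))/\lambda^2$. The standardized variable $(\omega-m)/s$ has characteristic function
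$$
\chi(u)=e^{-ium/s}\,\frac{Z(\lambda)}{Z(\lambda-iu/s)} .
$$
Let $C$ be the constant of Lemma C.1, which depends only on $w$.

**Algorithm B.1.** Exact simulation of $\omega\sim G_\lambda$.

1. Draw $X$ with density $\frac32(1+|x|)^{-4}$, and draw $T$ uniformly on $[0,\,C(1+|X|)^{-4}]$. Let $L$ be the smallest power of two with $L\ge2(1+|X|)$.
2. Compute $f_L=\frac1L\sum_{|j|\le L^2}\chi(2\pi j/L)\,e^{-2\pi ijX/L}$.
3. If $T<f_L-17CL^{-3}$, output $m+sX$.
4. If $T>f_L+17CL^{-3}$, return to step 1.
5. Otherwise, double $L$ and return to step 2.

## C Proofs for Section 5

### C.1 Auxiliary Lemma

**Lemma C.1.** *Under the assumptions of Theorem 5.1, $(\omega-m)/s$ has a continuous density $f$. There is a constant $C$, depending only on $w$, such that for all $\lambda>0$,*
$$
f(x)\le C(1+|x|)^{-4}\qquad\text{and}\qquad|\chi(u)|\le C(1+|u|)^{-4}.
$$

*Proof.* Below, $c$ and $C$ denote positive constants depending only on $w$. From (3) and $b\ge1$ we get $\kappa^n\le p(n)\le w(n)$, so $\kappa=0$. Since $F$ is not a polynomial, there are infinitely many $x_k$. Put $\gamma_k=1/(x_k+\lambda)$. By (7), the $j$th cumulant of $G_\lambda$ is
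$$
K_j=(j-1)!\sum_k\gamma_k^j+\big|(\log B)^{(j)}(\lambda)\big| .
$$
The inequality $x^je^{-x}\le j!\,(1-e^{-x})$, applied to the representation (2) of $B$, gives $\lambda^j|B^{(j)}(\lambda)|\le j!\,B(\lambda)$. Hence $|(\log B)^{(j)}(\lambda)|\le C\lambda^{-j}$ for $1\le j\le4$. These derivatives are also bounded on $[0,1]$, so they are at most $C\gamma_1^j$. It follows that
$$
\sum_k\gamma_k^2\le s^2\le C\sum_k\gamma_k^2,\qquad K_3\le Cs^3,\qquad K_4\le Cs^4 .
$$

The representation (2) also gives $|B(\lambda+iu)|\ge\operatorname{Re}B(\lambda+iu)\ge B(\lambda)$. Therefore
$$
|\chi(u)|^{-2}\ge\prod_k\big(1+\gamma_k^2u^2/s^2\big).
$$
Split the indices into six residue classes modulo $6$. Since $\gamma_k$ is nonincreasing, the sum of $\gamma_k^2$ over each class is at least $\sum_{k\ge1}\gamma_{6k}^2\ge\frac16\sum_{k\ge6}\gamma_k^2$. This is at least $cs^2$, because $\gamma_1\le(x_6/x_1)\gamma_6$. Each class thus contributes a factor of at least $1+cu^2$ to the product, and
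$$
|\chi(u)|\le(1+cu^2)^{-3}.
$$

By infinite divisibility, $\chi=e^{\psi}$, and the Lévy–Khintchine formula gives $|\psi^{(j)}|\le K_j/s^j$ for $j\ge2$. As $\psi'(0)=0$, we also have $|\psi'(u)|\le|u|$. Hence $|\chi^{(j)}(u)|\le C(1+u^4)|\chi(u)|$ for $j\le4$, and these derivatives have integrals bounded uniformly in $\lambda$. Fourier inversion now gives a continuous density for which $f(x)$ and $x^4f(x)$ are uniformly bounded. ∎

### C.2 Proof of Theorem 5.1

By Lemma C.1, the Poisson summation formula applies:
$$
\sum_{k\in\mathbb Z}f(X+kL)=\frac1L\sum_{j\in\mathbb Z}\chi(2\pi j/L)\,e^{-2\pi ijX/L}.
$$
Since $|X|\le L/2$, the terms with $k\ne0$ sum to at most $2CL^{-4}\sum_{k\ge1}(k-\frac12)^{-4}=\frac{\pi^4}{3}CL^{-4}$. The terms with $|j|>L^2$ contribute at most $\frac{2}{3(2\pi)^4}CL^{-3}$. As $L\ge2$, we conclude that
$$
|f_L-f(X)|\le17CL^{-3}.
$$
Steps 2–5 therefore decide correctly whether $T<f(X)$, and they terminate almost surely. The algorithm is thus a rejection sampler for $f$, with acceptance probability $3/(2C)$.

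Given $X$, the test at level $L$ is inconclusive with probability at most $34(1+|X|)^4L^{-3}$. So level $L$ is reached with probability at most $\min\{1,\ 272(1+|X|)^4L^{-3}\}$. This bound equals $1$ at the initial level, where $L<4(1+|X|)$. Level $L$ costs $O(L^2)$ operations, so summing over powers of two gives an expected cost of $O\big((1+|X|)^{8/3}\big)$. This is integrable against the proposal density. Wald's identity then bounds the total expected cost by a constant multiple of $C$. ∎

### C.3 Proof of Theorem 5.2

Assume $\delta>0$, since otherwise the bound is trivial. Let $\eta_i=\log\lambda_i$ and $U=-\log\pi$. The first two derivatives of $\eta\mapsto\log Z_i(e^\eta)$ are $M_i$ and $V_i$, so convexity gives
$$
\nabla^2U=\nabla^2W+\sum_i\big(V_i\,\nabla\eta_i\nabla\eta_i^\top+M_i\,\nabla^2\eta_i\big)\ \succeq\ \sum_iV_i\,\nabla\eta_i\nabla\eta_i^\top .
$$
For a bounded function $h$ of the exposures, let $g(u)=\mathbb E[h\mid u]$. Then $\nabla g=-\sum_i\mathrm{Cov}(h,\omega_i\mid u)\,\lambda_i\nabla\eta_i$. The exposures are independent given $u$, and by (4),
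$$
\lambda_i^2\,\mathrm{Var}(\omega_i\mid u)=M_i-V_i\le(\delta^{-1}-1)V_i .
$$
For any $v\in\mathbb R^d$, the Cauchy–Schwarz inequality therefore yields
$$
(v^\top\nabla g)^2\le\mathrm{Var}(h\mid u)\sum_i(M_i-V_i)(v^\top\nabla\eta_i)^2\le(\delta^{-1}-1)\,\mathrm{Var}(h\mid u)\ v^\top\nabla^2U\,v .
$$
The inequality of Brascamp and Lieb (1976) states that $\mathrm{Var}_\pi(g)\le\mathbb E_\pi[\nabla g^\top(\nabla^2U)^{-1}\nabla g]$ when $\nabla^2U$ is positive definite. Taking $v=(\nabla^2U)^{-1}\nabla g$ above, we obtain
$$
\mathrm{Var}(g)\le(\delta^{-1}-1)\,\mathbb E\,\mathrm{Var}(h\mid u)=(\delta^{-1}-1)\big(\mathrm{Var}(h)-\mathrm{Var}(g)\big).
$$
That is, $\mathrm{Var}(g)\le(1-\delta)\mathrm{Var}(h)$. Bounded functions are dense in $L^2$, so the operator $\mathcal A:h\mapsto g$ has squared norm at most $1-\delta$ on mean-zero functions. The transition operator of the exposure update is $\mathcal A\mathcal A^*$, which proves the bound.

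For sharpness, fix $\lambda_0>0$. Take $d=1$, $\lambda_i(u)=e^u$ for $i=1,\dots,n$, and $W(u)=-nM(\lambda_0)u$. Given the exposures, $e^u$ is gamma distributed with shape $nM(\lambda_0)$, so $\mathrm{Var}(u\mid\omega)\sim1/(nM(\lambda_0))$ as $n\to\infty$. Laplace's method gives $\mathrm{Var}_\pi(u)\sim1/(nV(\lambda_0))$. The gap is at most $\mathbb E\,\mathrm{Var}(u\mid\omega)/\mathrm{Var}_\pi(u)$, which tends to $\mathbb D(\lambda_0)$. Since $\lambda_0$ was arbitrary, $\delta$ cannot be increased. ∎

### C.4 Proof of Proposition 5.3

Let $r(0)=0$, $r(n)=a_{n-1}/a_n$ for $n\ge1$, and $\Delta r(n)=r(n+1)-r(n)$. For $Y\sim P_\lambda$, we have $\mathbb E[r(Y)h(Y)]=\lambda\,\mathbb E\,h(Y+1)$. Hence
$$
\mathbb E\,r(Y)=\lambda,\qquad\mathrm{Cov}(r(Y),Y)=\lambda,\qquad\mathrm{Var}\,r(Y)=\lambda\,\mathbb E\,\Delta r(Y).
$$
By Cauchy–Schwarz, $V\ge\lambda/\mathbb E\,\Delta r(Y)$.

Suppose that $n^\nu\le C_1r(n)$ and $\Delta r(n)\le C_2(n+1)^{\nu-1}$ for all $n$, and put $z=(C_1\lambda)^{1/\nu}$. Then $\mathbb E\,Y^\nu\le z^\nu$. Jensen's inequality and $Y\le Y^\nu$ give $M\le\min(z,z^\nu)$, while Jensen's and Minkowski's inequalities give $\mathbb E(Y+1)^{\nu-1}\le(1+z)^{\nu-1}$. Thus
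$$
\mathbb D(\lambda)\ge\frac{z^\nu}{C_1C_2\,(1+z)^{\nu-1}\min(z,z^\nu)}\ge\frac{2^{1-\nu}}{C_1C_2}.
$$

For the CMP, $r(n)=n^\nu$, so we may take $C_1=1$ and $C_2=\nu$.

For the double Poisson, $r(n)=n^\nu(e_n/e)^{\nu-1}$, where $e_1=1$ and $e_n=(1+\frac1{n-1})^{n-1}\in[1,e]$ for $n\ge2$. So $r(n)\le n^\nu$, and we may take $C_1=e^{\nu-1}$. For $n\ge1$, with the convention $0\log0=0$,
$$
\log\frac{r(n+1)}{r(n)}=\log\Big(1+\frac1n\Big)+(\nu-1)\Big[(n+1)\log\Big(1+\frac1n\Big)+(n-1)\log\Big(1-\frac1n\Big)\Big]\le\frac{2\nu}{n}.
$$
Hence $\Delta r(n)\le2\nu\,r(n+1)/n\le4\nu(n+1)^{\nu-1}$. Since also $\Delta r(0)\le1$, we may take $C_2=4\nu$. ∎
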